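\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}

\title{The unfair $0$--$1$ polynomial conjecture holds\\ for all trinomial factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no trinomial $1+ax^b+x^k$ with $0<b<k$ and $0<a<1$ divides a $0$--$1$ polynomial with a nonzero nonnegative cofactor. Equivalently, if two independent dice have a uniformly distributed sum and one of them has three faces, then both are fair. Ghidelli and Dvorsky had treated $b=2$ by computer-assisted arguments. Our proof is short and needs no computer. It passes to a Galois conjugate of the factorization and applies a weighted Parseval identity. With the same tools we exclude the factors $G(x)+x^k$, where $G$ has leading coefficient less than $1$ and $k$ is large in terms of $\deg G$. We also prove the conjecture for all factorizations over totally real fields.
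\end{abstract}

\section{Introduction}

A \emph{$0$--$1$ polynomial} has all its coefficients in $\{0,1\}$. We call a real polynomial \emph{nonnegative} if all its coefficients are nonnegative. The unfair $0$--$1$ polynomial conjecture states that if $A$ and $Q$ are monic and nonnegative and $AQ$ is a $0$--$1$ polynomial, then $A$ and $Q$ are $0$--$1$ polynomials. Equivalently, if $X$ and $Y$ are independent, finitely supported, integer-valued random variables and $X+Y$ is uniform on its support, then so are $X$ and $Y$. The question is attributed to Letac (see \cite{Gh}) and is Problem~28 in Green's list \cite{Gr}.

\subsection*{Previous results}
Krasner and Ranulac \cite{KR} settled the case $AQ=1+x+\dots+x^n$, and their argument covers every palindromic product. Ghidelli \cite{Gh} excluded the factor $1+ax^2+x^5$, $0<a<1$, which is the first case that resists elementary comparison of coefficients. Hare \cite{Hare} excluded by computer all but $975$ of the $7{,}141{,}686$ candidate factor patterns of degree at most $15$. According to \cite{NPP}, Zhang has verified the conjecture up to degree $45$. Hasanbegovi\'c \cite{Has} treats factors with palindromic support, and products consisting of two widely separated blocks, one of which satisfies the conjecture.

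The strongest result we know of on trinomial factors is due to Dvorsky \cite{Dv}, who excludes $1+ax^2+x^k$ for $0<a<1$ and all $k\ge7$. Odd $k\ge341$ are handled there by an asymptotic analysis supported by interval arithmetic, and odd $7\le k\le339$ by certified computations in a companion paper. Two wider families are mentioned in \cite{Dv} and left untreated: $1+ax^b+x^k$ for other fixed $b$, and $G(x^2)+x^k$ for a fixed polynomial $G$.

\subsection*{New results}
Our main theorem settles the first family completely.

\begin{theorem}\label{thm:tri}
Let $0<b<k$ be integers and let $0<a<1$. If $Q\in\mathbb R[x]$ is nonnegative and $(1+ax^b+x^k)Q(x)$ is a $0$--$1$ polynomial, then $Q=0$.

Consequently, the conjecture holds whenever one factor has at most three terms, that is, whenever $X$ takes at most three values.
\end{theorem}

The next theorem covers the second family when the top coefficient of $G$ is less than $1$. It does not require even exponents, and its thresholds do not depend on the coefficients.

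\begin{theorem}\label{thm:gap}
Let $D\ge1$ and let $G=1+\gamma_1x+\dots+\gamma_Dx^D$ be nonnegative, with $0<\gamma_D<1$. Assume one of the following.
\begin{enumerate}
\item[(a)] $k\ge k_0(D):=4^{(2L+1)D+1}$, where $L=120\cdot 5^{4D}D$.
\item[(b)] $G(1)<2$ and $k\ge4D(D+1)^2\log(2D+2)$.
\end{enumerate}
If $Q\in\mathbb R[x]$ is nonnegative and $(G(x)+x^k)Q(x)$ is a $0$--$1$ polynomial, then $Q=0$.
\end{theorem}

The last theorem places no restriction on the shape of the factors.

\begin{theorem}\label{thm:real}
Let $A,Q$ be monic and nonnegative, with $AQ$ a $0$--$1$ polynomial. If the coefficients of $A$ lie in a totally real number field, then $A$ and $Q$ are $0$--$1$ polynomials.
\end{theorem}

Thus the coefficient field of any counterexample is not Galois over $\mathbb Q$, and has degree at least $3$. We do not prove the full conjecture.

\subsection*{Method}
The proofs in \cite{Gh,Dv} follow the recurrence for the coefficients of $Q$ until one of them becomes negative. For small $a$ this takes a very long time. We use instead that $Q$ is a polynomial, which makes $a$ an algebraic integer. So $a$ has a conjugate $\alpha$ with $|\alpha|\ge1$. For the conjugate recurrence, the first two nontrivial terms in each residue class modulo $k$ already violate a norm identity.

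That identity is a weighted form of the fact that replacing a factor by its reciprocal preserves the Euclidean norm of a product. Its use for sparse integer polynomials goes back to Ljunggren \cite{Lj}; see also Filaseta \cite{Fi}. The elementary coefficient comparisons are in the spirit of \cite{KR,Gh,Hare,Dv}.

\section{Preliminaries}

We identify a Laurent polynomial with its finitely supported coefficient sequence, indexed by $\mathbb Z$. We write $(F)_n$ for the coefficient of $x^n$ in $F$.

\paragraph{Normalization.}
Suppose that $A$ is monic and nonnegative, that $Q=\sum q_nx^n\ne0$ is nonnegative, and that $R=AQ=\sum r_nx^n$ is a $0$--$1$ polynomial. Then $Q$ is monic. Each coefficient of either factor, multiplied by the leading coefficient of the other, is at most a coefficient of $R$. Hence all coefficients of $A$ and $Q$ lie in $[0,1]$. The two lowest nonzero coefficients have product $1$, so both equal $1$. After dividing by powers of $x$, we assume throughout that
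\[
 A(0)=q_0=r_0=1,\qquad 0\le q_n\le1 .
\]
If one factor is a $0$--$1$ polynomial, then the other has integer coefficients, by division, and so is also a $0$--$1$ polynomial. In particular, the second assertion of Theorem~\ref{thm:tri} follows from the first.

\paragraph{Conjugates.}
The roots of $R$ are algebraic integers, and hence so are the coefficients of $A$ and $Q$. Let $K$ be the number field generated by the coefficients of $A$. It contains those of $Q$. For every embedding $\sigma:K\to\mathbb C$ we have
\[
 A^\sigma Q^\sigma=R .
\]
Let $\E_\sigma$ denote the average over all embeddings. For a nonzero algebraic integer $\xi\in K$, the AM--GM inequality gives
\begin{equation}\label{eq:norm}
 \E_\sigma|\sigma(\xi)|^2\ge|N_{K/\mathbb Q}(\xi)|^{2/[K:\mathbb Q]}\ge1 .
\end{equation}

\paragraph{A weighted identity.}
Fix $\tau>0$. For a complex Laurent polynomial $F=\sum c_jx^j$ put
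\[
 \|F\|_\tau^2=\sum_j|c_j|^2\tau^j,\qquad F^\dagger=\sum_j\overline{c_j}\,\tau^jx^{-j}.
\]
By Parseval's theorem, $\|F\|_\tau^2$ is the mean of $|F|^2$ on the circle $|x|^2=\tau$. On that circle $F^\dagger(x)=\overline{F(x)}$. Therefore, for every Laurent polynomial $V=\sum v_nx^n$,
\begin{equation}\label{eq:energy}
 \|F^\dagger V\|_\tau=\|FV\|_\tau,
 \qquad\text{where}\quad
 (F^\dagger V)_n=\sum_j\overline{c_j}\,\tau^jv_{n+j}.
\end{equation}

\paragraph{Void indices.}
Let $k=\deg A$. Call an integer $n$ \emph{void} if $q_{n-ik}=0$ for all $i\ge0$. Negative integers are void, and $0$ is not. If $n$ is void, then so is $n-k$.

\section{Trinomials: proof of Theorem~\ref{thm:tri}}

Suppose that $Q\neq0$, and normalize as above. Let $d=\gcd(b,k)$. Keeping only the terms of $Q$ whose exponents are divisible by $d$, and replacing $x^d$ by $x$, we may assume that $\gcd(b,k)=1$. Reversing both factors replaces $b$ by $k-b$, so we may also assume that
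\[
 2b\le k .
\]
For all $n\in\mathbb Z$ we have
\begin{equation}\label{eq:rec}
 r_n=q_n+aq_{n-b}+q_{n-k}\in\{0,1\}.
\end{equation}
In particular,
\begin{equation}\label{eq:pos}
 q_n>0\quad\Longrightarrow\quad r_n=r_{n+b}=r_{n+k}=1 .
\end{equation}

\subsection*{Step 1. The lower boundary of the support}

If $n$ is void, then for all $i\ge0$ we have $r_{n-ik}=aq_{n-b-ik}<1$, so both sides vanish. Thus
\begin{equation}\label{eq:void}
 n\text{ void}\quad\Longrightarrow\quad n-b\text{ void}.
\end{equation}
Call $\ell$ a \emph{leader} if $q_\ell>0$ and $\ell-k$ is void. By \eqref{eq:void}, none of $0,b,2b,\dots$ is void. Hence each residue class modulo $k$ contains exactly one leader. The nonvoid integers are exactly the numbers $\ell+ik$ with $\ell$ a leader and $i\ge0$.

If $\ell$ is a leader, then $\ell-b-k$ is void, so $\ell-b$ is either a leader or void. In the second case call $\ell$ a \emph{corner}. The $k$ leaders therefore split into maximal progressions
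\[
 g,\ g+b,\ \dots,\ g+(m-1)b,\qquad m=m(g)\ge1,
\]
one for each corner $g$. We call these progressions \emph{runs}.

\begin{lemma}\label{lem:corner}
If $g$ is a corner, then $q_g=1$ and $g-b+k$ is void. Moreover, there is a permutation $g\mapsto g'$ of the corners such that
\[
 g'\le g+m(g)b-2k .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, $r_g=q_g>0$, so $q_g=1$. Equation \eqref{eq:rec} at $g+k$ then forces $q_{g-b+k}=0$. Since $g-b$ is void, so is $g-b+k$.

Let $\ell=g+(m-1)b$ be the last element of the run of $g$, and let $g'$ be the leader congruent to $\ell+b$ modulo $k$. The integer $\ell+b$ is neither void nor a leader, so $g'=\ell+b-ck$ with $c\ge1$. Then $g'-b=\ell-ck$ is void, so $g'$ is a corner. By the first part, $g'-b+k=\ell-(c-1)k$ is void, and so $c\ge2$. Finally, $g'$ determines the residue class of $\ell$, hence $\ell$, hence $g$. The map is therefore injective on the finite set of corners.
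\end{proof}

\subsection*{Step 2. A conjugate difference sequence}

By \eqref{eq:norm} there is an embedding $\sigma$ for which $\alpha=\sigma(a)$ satisfies $|\alpha|\ge1$. Put $p_n=\sigma(q_n)$, so that
\[
 p_n+\alpha p_{n-b}+p_{n-k}=r_n .
\]
Define $\eta_n=q_n$ if $n-b$ is void, and $\eta_n=0$ otherwise. If $n-b$ is void, then \eqref{eq:rec} gives $q_n=\sum_{i\ge0}(-1)^ir_{n-ik}\in\mathbb Z$. Thus $\eta_n\in\{0,1\}$ for all $n$. Define finitely supported sequences
\[
 v_n=\frac{p_n-p_{n+b}+\eta_{n+b}}{\alpha},
 \qquad
 f_n=v_n+\alpha v_{n-b}+v_{n-k}.
\]

\begin{lemma}\label{lem:vf}
\leavevmode
\begin{enumerate}
\item[(i)] If $n$ is void, then $v_n=f_n=0$.
\item[(ii)] For all $n$, $|f_n|\le1$.
\item[(iii)] Let $\ell$ be a leader. Then $f_\ell=1$ if $\ell$ is a corner, and $f_\ell=0$ otherwise. In both cases $f_{\ell+k}=0$.
\item[(iv)] If $g$ is a corner and $0\le j<m(g)$, then
\[
 v_{g+jb}=(-\alpha)^j,\qquad v_{g+jb+k}=-(j+1)(-\alpha)^j .
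\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $n$ is void, then $p_n=0$. Also $q_{n+b}=\eta_{n+b}$ is rational, so $p_{n+b}=\eta_{n+b}$. Hence $v_n=0$. Since $n-b$ and $n-k$ are also void, $f_n=0$.

(ii) Let $n$ be nonvoid. The definitions give
\[
 \alpha f_n=r_n-r_{n+b}+\eta_{n+b}+\alpha\eta_n+\eta_{n+b-k}.
\]
By definition $\eta_{n+b}=0$, and also $\eta_{n+b-k}=0$ if $n$ is not a leader. If $n=\ell$ is a leader, then $\eta_{\ell+b-k}=q_{\ell+b-k}\le1-aq_\ell<1$, so
\begin{equation}\label{eq:zero}
 \eta_{\ell+b-k}=q_{\ell+b-k}=0 .
\end{equation}
Thus, for all nonvoid $n$,
\begin{equation}\label{eq:f}
 f_n=\eta_n+\frac{r_n-r_{n+b}}{\alpha}.
\end{equation}
If $q_n>0$, then $f_n=\eta_n$ by \eqref{eq:pos}. If $q_n=0$, then $\eta_n=0$ and $|f_n|\le1/|\alpha|\le1$.

(iii) Since $q_\ell>0$, we have $f_\ell=\eta_\ell$. This equals $1$ at a corner, by Lemma~\ref{lem:corner}, and $0$ at any other leader. Next, $q_{\ell+k}\le1-q_\ell<1$, so $\eta_{\ell+k}=0$. By \eqref{eq:pos}, $r_{\ell+k}=r_{\ell+b}=1$. With \eqref{eq:zero} this gives $q_{\ell+b}=1-aq_\ell>0$, and hence $r_{\ell+b+k}=1$. Now \eqref{eq:f} gives $f_{\ell+k}=0$.

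(iv) The integers $g-b$, $g-k$ and $g-b+k$ are void. So $f_g=1$ and $f_{g+k}=0$ give $v_g=1$ and $v_{g+k}=-1$. For $\ell=g+jb$ with $1\le j<m(g)$, the equations $f_\ell=f_{\ell+k}=0$ read
\[
 v_\ell=-\alpha v_{\ell-b},\qquad v_{\ell+k}=-\alpha v_{\ell-b+k}-v_\ell .
\]
The formulas follow by induction on $j$.
\end{proof}

\subsection*{Step 3. The norm identity}

Put
\[
 \tau=2^{-1/k},\qquad s=\tau^b,\qquad z=s|\alpha|^2,\qquad\theta=2^{-1/2}.
\]
Since $2b\le k$ and $|\alpha|\ge1$, we have $\theta\le s<1$ and $z\ge s$. Identity \eqref{eq:energy}, with $F=1+\alpha x^b+x^k$, says that
\begin{equation}\label{eq:hf}
 \|h\|_\tau=\|f\|_\tau,
 \qquad\text{where}\quad
 h_n=v_n+s\overline\alpha\,v_{n+b}+\tfrac12v_{n+k}.
\end{equation}
In the sums below, $g$ ranges over the corners and $m=m(g)$. By Lemma~\ref{lem:vf}(i)--(iii) and the equality $\sum_{i\ge2}\tau^{ik}=\frac12$,
\begin{equation}\label{eq:upper}
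 \|f\|_\tau^2\le\sum_g\tau^g\Bigl(1+\frac12\sum_{j=0}^{m-1}s^j\Bigr).
\end{equation}
Lemma~\ref{lem:corner} and Lemma~\ref{lem:vf}(i),(iv) determine $h_n$ at the following indices, where $0\le j\le m-2$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 n&(v_n,\ v_{n+b},\ v_{n+k})&|h_n|^2\tau^{n-g}\\ \hline
 g-b&(0,\ 1,\ 0)&z\\
 g+jb-k&(-\alpha)^j\,(0,\ 0,\ 1)&\frac12z^j\\
 g+jb&(-\alpha)^j\,(1,\ -\alpha,\ -j-1)&z^j\bigl(z+\frac{j-1}2\bigr)^2
\end{array}
\]
These indices are all distinct as $g$ and $j$ vary. This is clear within each row. For different rows, note that $n+k$ is void in the first row, is a leader in the second, and is neither in the third. Therefore
\begin{equation}\label{eq:lower}
 \|h\|_\tau^2\ge\sum_g\tau^g\Bigl(z+\frac12\sum_{j=0}^{m-2}z^j
 +\sum_{j=0}^{m-2}z^j\Bigl(z+\frac{j-1}2\Bigr)^2\Bigr).
\end{equation}
Combine \eqref{eq:hf}--\eqref{eq:lower}, using $z^j\ge s^j$, $s^{m-1}\le1$ and $z\ge\theta>\frac12$. We obtain
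\begin{equation}\label{eq:neg}
 \sum_g\tau^g\Delta_{m(g)}\le0,
 \qquad\text{where}\quad
 \Delta_m=\theta-\frac32+\sum_{j=0}^{m-2}\theta^j\Bigl(\theta+\frac{j-1}2\Bigr)^2 .
\end{equation}

\subsection*{Step 4. Summing over the runs}

Using $\theta^2=\frac12$, we find
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
 m&1&2&3&4&\ge5\\ \hline
 \Delta_m&\theta-\frac32&-\frac34&\frac\theta2-\frac34&\theta-\frac38&\ge\frac{7\theta}4+\frac18\\
 1-4\theta^m&1-4\theta&-1&1-2\theta&0&<1
\end{array}
\]
Since $\theta>7/10$, it follows that $\Delta_m>1-4\theta^m$ for every $m\ge1$. Lemma~\ref{lem:corner} gives
\[
 \tau^{g'}\ge\tau^{g+mb-2k}=4s^m\tau^g\ge4\theta^m\tau^g .
\]
The set of corners is nonempty and $g\mapsto g'$ permutes it. Hence
\[
 \sum_g\tau^g\Delta_{m(g)}>\sum_g\tau^g\bigl(1-4\theta^{m(g)}\bigr)
 \ge\sum_g\bigl(\tau^g-\tau^{g'}\bigr)=0 .
\]
This contradicts \eqref{eq:neg} and proves Theorem~\ref{thm:tri}.\qed

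\section{Factors with a long gap: proof of Theorem~\ref{thm:gap}}

Let $A=G+x^k$ and $\gamma_0=1$. Suppose that $Q\neq0$, and normalize as in Section~2. Both parts of the theorem use the fact that no block of $D$ consecutive coefficients of $Q$ repeats before degree $k$.

\begin{lemma}\label{lem:norepeat}
Let $\delta\ge1$ be an integer and put $u_i=q_i-q_{i-\delta}$. For every $0\le n<k$, at least one of $u_{n-D+1},\dots,u_n$ is nonzero.
\end{lemma}

\begin{proof}
Since $u_0=1$, there is a largest $i\le n$ with $u_i\ne0$. Suppose that $i\le n-D$. Then $i+D<k$ and $u_{i+1}=\dots=u_{i+D}=0$. So the coefficient of $x^{i+D}$ in $A\cdot(1-x^\delta)Q=(1-x^\delta)R$ equals $\gamma_Du_i$. This coefficient is an integer, but $0<|\gamma_Du_i|<1$, a contradiction.
\end{proof}

\subsection*{Proof under hypothesis (a)}

We show that most blocks of coefficients of $Q$ are determined by a bounded number of coefficients of $R$. Some block must then repeat. Put $\Lambda=5^D$, so that $L=120D\Lambda^4$. In Steps 1--3 fix an arbitrary embedding $\sigma$, and write $\Gamma=G^\sigma$ and $P=Q^\sigma=\sum p_nx^n$.

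\medskip\noindent\emph{Step 1: $\sum_j|\sigma(\gamma_j)|\le\Lambda$.}
Write $\Gamma=\prod_{i=1}^D(1-x/\zeta_i)$. The interval $[\frac14,\frac12]$ cannot be covered by $D$ open intervals of length $1/(4D)$. So we can choose $\rho\in[\frac14,\frac12]$ at distance at least $1/(8D)$ from every $|\zeta_i|$. On $|x|=\rho$, the factor $1-x/\zeta_i$ has modulus at least $1/(8D)$ if $|\zeta_i|\le1$, and at least $\frac12$ otherwise. Thus, on this circle,
\[
 |\Gamma(x)|\ge(8D)^{-D}>2^{-k}\ge|x^k| .
\]
The polynomial $\Gamma+x^k$ divides $R$, and $R$ has no root in $|x|\le\frac12$ because $|R(x)-1|<1$ there. By Rouch\'e's theorem, $\Gamma$ has no root in $|x|\le\rho$. So $|\zeta_i|\ge\frac14$ for all $i$, and the claim follows.

\medskip\noindent\emph{Step 2: a mean-square bound.}
Take $\tau=2^{-1/k}$ and $h=(A^\sigma)^\dagger P$, so that
\[
 h_n=\tfrac12p_{n+k}+\sum_{j=0}^D\overline{\sigma(\gamma_j)}\,\tau^jp_{n+j}.
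\]
By \eqref{eq:energy}, $\|h\|_\tau^2=\|R\|_\tau^2\le1/(1-\tau)\le2k$. Hence $\sum_{n\le k}|h_n|^2\le4k$. Put $S(N)=(\sum_{n<N}|p_n|^2)^{1/2}$. The triangle inequality gives
\[
 \tfrac12S(N+k)\le2\sqrt k+\Lambda S(N+D)\qquad(N\le k).
\]
Taking $N=-D$ gives $S(k-D)\le4\sqrt k$. Taking $N=k-2D$ then gives
\begin{equation}\label{eq:ms}
 S(2k-2D)\le(4+8\Lambda)\sqrt k\le9\Lambda\sqrt k .
\end{equation}

\medskip\noindent\emph{Step 3: a local formula.}
Let $\widetilde\Gamma=\sum_j\overline{\sigma(\gamma_j)}x^{-j}$, and define Laurent polynomials $\Phi$ and $\Psi$ by
\[
 \Phi=\bigl(1-\Lambda^{-2}\Gamma\widetilde\Gamma\bigr)^L=1-\Psi\Gamma .
\]
Their exponents lie in $[-LD,LD]$. From $P=\Psi\Gamma P+\Phi P$ and $R=\Gamma P+x^kP$ we get
\[
 P=\Psi R-x^k\Psi P+x^{-k}\Phi R-x^{-k}\Phi\Gamma P .
\]
Put $M=k-(L+2)D$. The term $x^k\Psi P$ has no exponent below $M$. So for all $n<M$,
\begin{equation}\label{eq:local}
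 \sigma(q_n)=(\Psi R)_n+(\Phi R)_{n+k}-\varepsilon_n^\sigma,
 \qquad\text{where}\quad \varepsilon_n^\sigma=(\Phi\Gamma P)_{n+k}.
\end{equation}
For $n<M$, the error $\varepsilon_n^\sigma$ involves only the $p_i$ with $i<2k-2D$. On the unit circle, $y=|\Gamma|^2/\Lambda^2$ lies in $[0,1]$ by Step~1, and
\[
 |\Phi\Gamma|^2=\Lambda^2y(1-y)^{2L}\le\Lambda^2ye^{-2Ly}\le\frac{\Lambda^2}{2eL}.
\]
Apply Parseval's theorem with $P$ truncated to degrees below $2k-2D$. By \eqref{eq:ms},
\begin{equation}\label{eq:error}
 \sum_{n<M}|\varepsilon_n^\sigma|^2\le\frac{81\Lambda^4k}{2eL}\le\frac{15\Lambda^4k}{L}=\frac{k}{8D}.
\end{equation}

\medskip\noindent\emph{Step 4: a repeated block.}
By \eqref{eq:error}, at most $k/(2D)$ indices $i<M$ satisfy $\E_\sigma|\varepsilon_i^\sigma|^2\ge\frac14$. Call an integer $n\in[0,M)$ \emph{good} if none of $n-D+1,\dots,n$ is such an index. Since $k\ge k_0(D)$, the number of good $n$ is at least
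\[
 M-\frac k2=\frac k2-(L+2)D>4^{(2L+1)D}.
\]
Attach to $n$ the pattern
\[
 (r_{n+j},\,r_{n+k+j}),\qquad-(L+1)D<j\le LD .
\]
There are at most $4^{(2L+1)D}$ patterns, so two good integers $n'<n$ have the same pattern. For $0\le j<D$ and every $\sigma$, formula \eqref{eq:local} then gives
\[
 \sigma(q_{n-j}-q_{n'-j})=\varepsilon^\sigma_{n'-j}-\varepsilon^\sigma_{n-j}.
\]
Hence $\E_\sigma|\sigma(q_{n-j}-q_{n'-j})|^2<1$. By \eqref{eq:norm}, $q_{n-j}=q_{n'-j}$ for $0\le j<D$. This contradicts Lemma~\ref{lem:norepeat} with $\delta=n-n'$.\qed

\subsection*{Proof under hypothesis (b)}

If $n$ is void, then $r_{n-ik}\le G(1)-1<1$ for all $i\ge0$. These coefficients therefore vanish, and $n-D$ is void because $\gamma_D>0$. If $n<2k$ is not void, then $q_n>0$ or $q_{n-k}>0$, so $r_n=1$. It follows that $r_{n-D}\le r_n$ for $n<2k$. Thus, below degree $2k$, the polynomial $(1-x^D)R$ has at most one nonzero coefficient in each residue class modulo $D$.

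Put $t=1/(2D+2)$, $\tau=t^{1/k}$ and $U=(1-x^D)Q=\sum u_nx^n$. For every $\sigma$,
\[
 \|A^\sigma U^\sigma\|_\tau^2=\|(1-x^D)R\|_\tau^2\le D+\frac{t^2}{1-\tau}.
\]
For $0\le n<k-D$ we have $((A^\sigma)^\dagger U^\sigma)_{n-k}=t\,\sigma(u_n)$. Apply \eqref{eq:energy}, average over $\sigma$, and use \eqref{eq:norm}. This gives the first inequality in
\[
 D+\frac{t^2}{1-\tau}
 \ \ge\ t\sum_{\substack{0\le n<k-D\\u_n\ne0}}\tau^n
 \ \ge\ \frac tD\sum_{0\le n<k-D}\tau^n
 \ \ge\ \frac{t(1-t)}{D(1-\tau)}-t .
\]
For the second inequality, Lemma~\ref{lem:norepeat} assigns to each $n$ an index $i\in(n-D,n]$ with $u_i\neq0$. We have $\tau^i\ge\tau^n$, and each $i$ is used at most $D$ times. Finally,
\[
 \frac{t(1-t)}D-t^2=\frac1{4D(D+1)},\qquad 1-\tau\le\frac{\log(2D+2)}k .
\]
We conclude that $k\le4D(D+1)(D+t)\log(2D+2)$. Since $t<1$, this contradicts (b).\qed

\section{Totally real fields: proof of Theorem~\ref{thm:real}}

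Normalize as in Section~2. The field $K$ is totally real. Write $A=\sum_{i=0}^ka_ix^i$ and $N=R(1)$, and put
\[
 A^*(x)=x^kA(1/x),\qquad T=A^*Q=\sum t_nx^n .
\]
Then $T(1)=R(1)$ and $T(x)T(1/x)=R(x)R(1/x)$. The first identity and the constant term of the second give
\[
 \sum_nt_n=N,\qquad\sum_nt_n^2=\sum_nr_n^2=N .
\]
Every embedding $\sigma$ is real, so $\sum_n|\sigma(t_n)|^2=\sigma(\sum_nt_n^2)=N$. The $t_n$ are algebraic integers. Averaging over $\sigma$ and using \eqref{eq:norm}, we see that at most $N$ of them are nonzero. Therefore
\[
 \sum_{t_n\ne0}(t_n-1)^2\le N-2N+N=0,
\]
and $T$ is a $0$--$1$ polynomial.

We finish with the argument of Krasner and Ranulac \cite{KR}. Suppose that $Q$ is not a $0$--$1$ polynomial, and let $n\ge1$ be least with $0<q_n<1$. Comparing coefficients in $A^*Q=T$ shows inductively that $(A^*)_i\in\mathbb Z$ for $i<n$, and then that $(A^*)_n+q_n\in\mathbb Z$. Hence $a_{k-n}=(A^*)_n$ is nonzero, and so positive. But then
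\[
 r_k\ge a_kq_0+a_{k-n}q_n>1,
\]
a contradiction. Thus $Q$ is a $0$--$1$ polynomial, and so is $A$.\qed

\end{document}
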